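\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Quasiregular rigidity of carpet Julia sets]{A short proof of quasiregular rigidity\\ for Sierpi\'nski carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hxi}{\widehat{\xi}}
\newcommand{\co}{\colon}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be postcritically finite rational maps with Sierpi\'nski carpet Julia sets. Merenkov and Shen showed that a quasiregular map $\xi$ of the sphere with $\xi^{-1}(\J(g))=\J(f)$ agrees on $\J(f)$ with a rational map, which is tied to $f$ and $g$ by functional equations. We prove their theorems without uniformization by round carpets, Schottky maps, or measures of maximal entropy. The rigidity comes instead from a length--area estimate, two classical theorems on the topology of the sphere, and one rescaling argument.
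\end{abstract}

\maketitle

\section{Introduction}
\noindent By a \emph{carpet} we mean a subset of $\hC$ homeomorphic to the standard Sierpi\'nski carpet. We call the complementary components of a compact set its \emph{holes}. By~\cite{Wh}, the holes of a carpet are Jordan domains whose closures are disjoint and whose diameters tend to zero. Their boundaries are the \emph{peripheral circles}.

For a rational map $f$, let $\post(f)$ be the union of the forward orbits of its critical values. If this set is finite, $f$ is \emph{postcritically finite}. Bonk, Lyubich and Merenkov found that carpet Julia sets of such maps are rigid.

\begin{thm}[\cite{BLM}]\label{thm:BLM}
Every quasisymmetric homeomorphism between carpet Julia sets of postcritically finite rational maps extends to a conformal or anticonformal automorphism of $\hC$.
\end{thm}

We give a new proof of the following two theorems of Merenkov and Shen~\cite[Theorems 1.2 and 1.3]{MS}, which allow maps of any degree.

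\begin{thm}[\cite{MS}]\label{thm:main1}
Suppose that the Julia sets $\J(f)$ and $\J(g)$ of two postcritically finite rational maps are carpets, and that $\xi\co\hC\to\hC$ is quasiregular with $\xi^{-1}(\J(g))=\J(f)$. Then exactly one rational map $\hxi$ agrees with $\xi$ on $\J(f)$. Moreover, there are iterates $F$ of $f$ and $G$ of $g$, and $l\in\N$, such that
\begin{equation}\label{eq:main1}
G^{n+k}\circ\hxi=G^n\circ\hxi\circ F^k\qquad\text{for all } k,n\in\N \text{ with } n\ge l.
\end{equation}
\end{thm}

\begin{thm}[\cite{MS}]\label{thm:main2}
Suppose in addition that $g=f$ and $\deg\hxi>1$. Then $\hxi$ is postcritically finite, $\J(\hxi)=\J(f)$, and
\begin{equation}\label{eq:main2}
f^k\circ\hxi^{\,l}=f^{2k}\qquad\text{for some } k,l\in\N.
\end{equation}
\end{thm}

We keep the strategy of \cite{BLM} and \cite{MS}, which goes back to Levin~\cite{Le}: a convergent sequence of maps $g^{m}\circ\xi\circ f^{-n}$ is shown to be eventually constant on the Julia set. In those papers this step rests on a long chain of results. The carpet is made round by Bonk's uniformization theorem~\cite{Bo}. Local quasiconformal maps of the round carpet are then differentiable along it \cite{Me1,Me3}, and the rigidity theory of these \emph{Schottky maps}~\cite{Me2} applies. The recent papers \cite{Me4,WW} take the same route.

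Sections~\ref{sec:three} and~\ref{sec:local} replace this whole chain. Apart from standard facts about quasiconformal maps and iteration, we quote three results. One describes the shape of the Fatou components \cite[Theorem~1.10]{BLM} and is also the starting point of the earlier proof. The other two, due to Moore and to Ker\'ekj\'art\'o, are purely topological.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:three} proves a version of the three-circle theorem of Bonk and Merenkov \cite[Corollary~4.4]{BM}, which they deduced from \cite{Bo} and \cite{BKM}. Our direct proof adapts the Courant--Lebesgue lemma. It measures a curve by the diameters of the holes that it meets, as in \cite{Sch,BM,Nt1}, and it collapses the holes to points, as in \cite{GHMZ}. Section~\ref{sec:local} derives local rigidity by rescaling. Rescaling is also used in \cite[Theorem~4.1]{Me2}, where the limit map is identified by means of the derivative; we identify it by three invariant holes, so no derivative is needed. Section~\ref{sec:eq} obtains the functional equation. There we work on a peripheral circle, where Koebe's theorem can take the place of the conformal elevator of~\cite{BLM}. Section~\ref{sec:main} proves Theorems~\ref{thm:main1} and~\ref{thm:main2}. It treats all Fatou components at once, with no lifting, and it does not use the results of \cite{LP,Ye} on measures of maximal entropy.

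\section{Quasiconformal maps and carpet Julia sets}\label{sec:prelim}
\noindent A non-constant continuous map $h$ of class $W^{1,2}_{\rm loc}$ from a domain in $\hC$ to $\hC$ is \emph{$K$-quasiregular} if $\|Dh\|^2\le K\det Dh$ almost everywhere. It is \emph{$K$-quasiconformal} if it is also injective. Such maps preserve orientation. A \emph{$K$-quasidisk} is the image of the unit disk $\D$ under a $K$-quasiconformal homeomorphism of $\hC$. We use the following standard facts; see \cite{AIM,LV} for the first three, and \cite[Section~2]{Sch}, \cite[Section~2]{Nt2} for the last.

\begin{enumerate}
\item[(Q1)] A quasiregular map $\hC\to\hC$ is a quasiconformal homeomorphism followed by a rational map. In particular, it is locally quasiconformal outside a finite set of \emph{critical points}.
\item[(Q2)] A quasiconformal map is locally quasisymmetric, and it is absolutely continuous on almost every circle with a given center. A quasiconformal map $\C\to\C$ extends to a quasiconformal homeomorphism of $\hC$ fixing $\infty$.
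\item[(Q3)] Let $\phi_k\co\Omega\to\C$ be $K$-quasiconformal, where $\Omega\subseteq\C$, and let $a_k,b_k$ lie in a compact subset of $\Omega$. Suppose that $\phi_k(a_k)$ and $\phi_k(b_k)$ are bounded, and that $|a_k-b_k|$ and $|\phi_k(a_k)-\phi_k(b_k)|$ are bounded away from zero. Then a subsequence converges locally uniformly to a $K$-quasiconformal map $\phi\co\Omega\to\C$, and the inverses converge to $\phi^{-1}$ locally uniformly on $\phi(\Omega)$. Likewise, $K$-quasiconformal homeomorphisms of $\hC$ that send three given points to uniformly separated points subconverge to a $K$-quasiconformal homeomorphism.
\item[(Q4)] If $D$ is a $K$-quasidisk, $z\in D$ and $0<r\le\diam D$, then $\area(D\cap B(z,r))\ge\tau r^2$ in the spherical metric, where $\tau=\tau(K)>0$.
\end{enumerate}

From now on, $f$ and $g$ are postcritically finite rational maps whose Julia sets are carpets. We recall some properties of $f$, which hold equally for $g$; see \cite{Mi} and \cite[Lemma~3.3]{BLM}. All periodic points in $\J(f)$ are repelling, and every Fatou component is eventually mapped onto one that contains a superattracting periodic point. By the theorems of B\"ottcher and Carath\'eodory, the Fatou components $U$ carry homeomorphisms $\psi_U\co\overline U\to\overline\D$, conformal in $U$, such that
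\begin{equation}\label{eq:bottcher}
\psi_{f(U)}\circ f\circ\psi_U^{-1}(z)=z^{d_U},\qquad d_U\in\N.
\end{equation}
The product of the exponents $d_U$ over a cycle of components is at least~$2$.

After conjugating $f$ and $g$ by M\"obius transformations, the same one if $f=g$, we assume that $\infty$ is a superattracting periodic point of both. The Julia sets then lie in $\C$. We use the Euclidean metric unless we say otherwise.

\begin{thm}[{\cite[Theorem 1.10]{BLM}}]\label{thm:geom}
The set $\J(f)$ has area zero, and there are $K_0\ge1$ and $c\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] Every hole of $\J(f)$ is a $K_0$-quasidisk.
\item[(b)] Distinct peripheral circles $C,C'$ satisfy
\[
\dist(C,C')\ge c\min\{\diam C,\diam C'\}.
\]
\item[(c)] If $x\in\J(f)$ and $0<r\le1$, then $B(x,r)$ contains the closures of three holes, each of which contains a disk of radius $cr$.
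\end{enumerate}
\end{thm}

\noindent In \cite{BLM}, the third property says that $B(x,r)$ meets a peripheral circle of diameter comparable to $r$. To get (c), apply this at three well separated scales, each a small fixed multiple of $r$, and recall that a $K_0$-quasidisk contains a disk of comparable diameter.

\begin{lem}\label{lem:post}
No peripheral circle of $\J(f)$ meets $\post(f)$.
\end{lem}

\begin{proof}
The preimage of a closed hole is a finite union of disjoint closed holes. So it suffices to show that a point $z$ on the boundary of a hole $U$ is not critical. Near $z$, the preimage of $f(\overline U)$ coincides with $\overline U$, and by \eqref{eq:bottcher} the map $f|_{\overline U}$ is injective near $z$. Hence the local degree of $f$ at $z$ is one.
\end{proof}

\section{Quasiconformal maps with three invariant holes}\label{sec:three}
\noindent In this section the metric is spherical. We need two results on the topology of the sphere. The first is Moore's theorem, in the form given in \cite[Theorem~13.10]{BMy}.

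\begin{thm}[Moore]\label{thm:moore}
Consider a closed equivalence relation on $\hC$ with at least two classes. If every class is connected and has connected complement, then the classes are the fibers of a continuous surjection $\Pi\co\hC\to\hC$ homotopic to the identity.
\end{thm}

The second is due to Ker\'ekj\'art\'o for maps with equicontinuous iterates, which is the case that we meet. We quote the version in \cite[Theorem~1.1]{KP}.

\begin{thm}[\cite{KP}]\label{thm:KP}
Let $\varphi$ be an orientation preserving homeomorphism of $\hC$ such that $\varphi^{n_k}\to\id$ uniformly for some sequence $n_k\to\infty$. If $\varphi$ has three fixed points, then $\varphi=\id$.
\end{thm}

The iterates of the map $\Phi$ below need not be uniformly quasiconformal. They do permute the holes, however, and so the sum of the squared diameters of the image holes is the same for every iterate. This serves as an energy bound.

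\begin{prop}\label{prop:three}
Let $T\subset\hC$ be a compact set of area zero whose holes are $K_0$-quasidisks with disjoint closures. Let $\Phi$ be a quasiconformal homeomorphism of $\hC$ with $\Phi(T)=T$. If $\Phi$ maps each of three distinct holes $D_1,D_2,D_3$ onto itself, then $\Phi=\id$ on $T$.
\end{prop}

\begin{proof}
By (Q4), a hole $D$ that meets $\overline B(x,2r)$ occupies area at least $\tau\min\{r,\diam D\}^2$ in $B(x,3r)$. So there is a constant $C$ such that
\begin{equation}\label{eq:pack}
\sum_{D\cap\overline B(x,2r)\ne\emptyset}\min\{r,\diam D\}^2\le Cr^2\qquad\text{for all } x\in\hC,\ r>0.
\end{equation}
In particular, $E=\sum_D(\diam D)^2$ is finite, and only finitely many holes exceed any given diameter. Hence the equivalence relation whose classes are the closed holes and the remaining single points is closed. Let $\Pi$ be the map given by Theorem~\ref{thm:moore}. Since $\Phi$ permutes the classes, there is a homeomorphism $\varphi$ of $\hC$ with $\varphi\circ\Pi=\Pi\circ\Phi$. It has degree one, and it fixes the three points $a_i=\Pi(\overline{D_i})$.

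We claim that the maps $\Pi\circ\Phi^n$, $n\in\N$, are equicontinuous at every $x\in\hC$. Let $\eta>0$ be so small that no closed disk of radius $\eta$ contains two of the $a_i$. Choose $\delta>0$ so that $\Pi$ sends points at distance at most $\delta$ to points at distance at most $\eta$, and choose $N\in\N$ with $CE/N<\delta^2$. At most one hole has $x$ in its closure. Call it $D_x$ if it exists, and let $\mathcal D$ be the set of all other holes.

Pick a small $r_1>0$ so that $\overline B(x,2r_1)$ meets at most one of the $\overline{D_i}$. Given $r_j$, pick $r_{j+1}<r_j/4$ so that $\overline B(x,2r_{j+1})$ misses the finitely many holes in $\mathcal D$ of diameter at least $r_j/2$. Let $\mathcal D_j$ be the set of holes in $\mathcal D$ that meet the annulus $\overline B(x,2r_j)\setminus B(x,r_j)$. By construction, these sets are pairwise disjoint.

Now let $\Psi=\Phi^n$. As $\Psi$ permutes the holes, there is $j\le N$ with
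\[
\sum_{D\in\mathcal D_j}(\diam\Psi(D))^2\le E/N.
\]
Write $S_t=\partial B(x,t)$, and let $\ell(t)$ be the sum of $\diam\Psi(D)$ over the holes $D\in\mathcal D$ that meet $S_t$. By \eqref{eq:pack} and the Cauchy--Schwarz inequality,
\[
\int_{r_j}^{2r_j}\ell(t)\,dt\le\sum_{D\in\mathcal D_j}\min\{r_j,\diam D\}\diam\Psi(D)\le r_j\sqrt{CE/N}<r_j\delta.
\]
So we can fix $t\in(r_j,2r_j)$ such that $\ell(t)<\delta$, the set $S_t\cap T$ has length zero, and $\Psi$ is absolutely continuous on $S_t$.

If $\gamma\subseteq S_t$ is connected and misses $D_x$, then the connected set $\Psi(\gamma)$ is covered by a set of length zero and by holes of total diameter less than $\delta$. Thus $\diam\Psi(\gamma)<\delta$. Either we may take $\gamma=S_t$, or every point of $S_t\setminus\overline{D_x}$ is joined to $\partial D_x$ by such an arc $\gamma$. In both cases $\Psi(S_t)$ lies within distance $\delta$ of a single fiber of $\Pi$. Hence $\Pi(\Psi(S_t))$ lies in a closed disk $\Delta$ of radius $\eta$.

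The set $W=(\Pi\circ\Psi)^{-1}(\hC\setminus\Delta)$ is connected, because $\Pi\circ\Psi$ is a closed surjection with connected fibers. It misses $S_t$. It contains two of the $D_i$, and one of these two lies outside $\overline B(x,t)$. Therefore $W$ misses $B(x,t)$, and so $\Pi\circ\Psi$ maps $B(x,r_N)$ into $\Delta$. Since $r_N$ does not depend on $n$, the claim follows.

By the Arzel\`a--Ascoli theorem, some subsequence $\varphi^{n_k}\circ\Pi=\Pi\circ\Phi^{n_k}$ converges uniformly, and we may assume that $n_{k+1}-n_k\to\infty$. As $\varphi^{n_k}\circ\Pi$ is onto, $\varphi^{n_{k+1}-n_k}\to\id$ uniformly. Theorem~\ref{thm:KP} gives $\varphi=\id$, so $\Phi$ maps every hole onto itself.

Finally, every disk centered at a point $x\in T$ meets infinitely many holes. Otherwise, the holes being dense, it would be covered by finitely many disjoint closed holes, and so would lie in the interior of one of them. Thus $x$ is a limit of invariant holes whose diameters tend to zero, and $\Phi(x)=x$.
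\end{proof}

\section{Carpet Julia sets and their local rigidity}\label{sec:local}
\noindent Write $J=\J(f)$. We say that a map $\phi\co\Omega\to\C$ \emph{preserves} $J$ if $\phi^{-1}(J)=J\cap\Omega$.

\begin{prop}\label{prop:local}
For every $K\ge1$ there are $\eps>0$ and $R>2$ with the following property. Let $x\in J$ and $0<r\le1$, and let $\phi\co B(x,Rr)\to\C$ be a $K$-quasiconformal map that preserves $J$. If
\begin{equation}\label{eq:close}
|\phi(z)-z|\le\eps r\qquad\text{on } J\cap B(x,r),
\end{equation}
then $\phi=\id$ on $J\cap B(x,2r)$.
\end{prop}

\begin{proof}
Let $\eps=c^2/2$, with $c$ from Theorem~\ref{thm:geom}. We claim that for some $R_0\ge3$ the hypotheses, with $R_0$ in place of $R$, imply
\begin{equation}\label{eq:closer}
|\phi(z)-z|\le\eps r/2\qquad\text{on } J\cap B(x,3r).
\end{equation}
The proposition then holds with $R=R_0+2$. Indeed, let $y\in J\cap B(x,2r)$. By \eqref{eq:closer}, condition \eqref{eq:close} holds with $(y,r/2)$ in place of $(x,r)$. By the claim and induction, it holds for $(y,r/2^n)$ for every $n\in\N$, and so $\phi(y)=y$.

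Suppose that the claim fails for every $R_0=k\ge3$, at a point $x_k$ and a scale $r_k$. Let $J_k=(J-x_k)/r_k$. Rescaling the counterexamples, we get $K$-quasiconformal maps $\phi_k\co B(0,k)\to\C$ preserving $J_k$, and points $z_k\in J_k\cap B(0,3)$, such that
\[
|\phi_k-\id|\le\eps\ \text{ on } J_k\cap\D,\qquad |\phi_k(z_k)-z_k|>\eps/2.
\]
The sets $J_k$ still have properties (a)--(c). Let $D_k^1,D_k^2,D_k^3\subset\D$ be holes of $J_k$ as in (c). Each has diameter at least $2c$, so its image under $\phi_k$ is a hole of diameter at least $2c-2\eps\ge c$. The boundaries of the two holes are at distance at most $\eps<c^2$. By (b),
\begin{equation}\label{eq:fixed}
\phi_k(D_k^i)=D_k^i,\qquad i=1,2,3.
\end{equation}

We apply (Q3) with two points of $\partial D_k^1$ at distance at least $2c$. Along a subsequence, $\phi_k$ converges locally uniformly in $\C$ to a map $\Phi$, which by (Q2) extends to a quasiconformal homeomorphism of $\hC$. We may also assume that $J_k$ converges to a compact set $T$ in the Hausdorff metric of $\hC$. Since $\phi_k^{\pm1}\to\Phi^{\pm1}$, we have $\Phi(T)=T$. Any limit point of $(z_k)$ lies in $T$ and is moved by $\Phi$. We reach a contradiction by checking the hypotheses of Proposition~\ref{prop:three}.

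By (c), every disk $B(z,s)$ with $z\in T\cap\C$ and $s\le1$ contains a disk of radius $cs$ that misses $T$. So $T$ has no density points in $\C$, and its area is zero.

Let $D$ be a hole of $T$ and $w\in D$. For large $k$, a fixed neighborhood of $w$ lies in a hole $D_k$ of $J_k$. Both $D_k$ and its complement have spherical diameter bounded below, and hence so does $\partial D_k$. By (a), $D_k=\omega_k(\D)$ for a $K_0$-quasiconformal homeomorphism $\omega_k$ of $\hC$. Precomposing with an automorphism of $\D$, we may assume that $\omega_k$ sends $1,i,-1$ to uniformly separated points. By (Q3), a subsequence converges to a $K_0$-quasiconformal homeomorphism $\omega$. Then $\omega(\partial\D)\subseteq T$. Also $\omega(\D)$ misses $T$, since each of its compact subsets eventually lies in $D_k$. As $w\in\omega(\overline\D)$, we get $D=\omega(\D)$. Thus $D$ is a $K_0$-quasidisk, and along the subsequence $\overline{D_k}\to\overline D$ and $\partial D_k\to\partial D$.

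Let $D'$ be another hole of $T$, and pass to a further subsequence along which it is approximated in the same way by holes $D_k'$. Then $D_k\ne D_k'$ for large $k$. The Euclidean diameters of $\partial D_k$ and $\partial D_k'$ are bounded below, so by (b) the curves $\partial D$ and $\partial D'$ have no common point in $\C$. The distance between $\partial D_k$ and $\partial D_k'$ is bounded above, so by (b) the smaller of the two diameters is bounded above. Hence $\infty$ is not a common point either, and $\overline D\cap\overline{D'}=\emptyset$.

Finally, each $D_k^i$ contains a disk of radius $c$, and we may assume that the centers converge. By the above, along a subsequence the sets $\overline{D_k^i}$ converge to closed holes of $T$. These three holes are distinct by (b), and invariant under $\Phi$ by \eqref{eq:fixed}. So $\Phi=\id$ on $T$, a contradiction.
\end{proof}

The factor $2$ in the conclusion gives an identity theorem. Call a quasiregular map $h\co\hC\to\hC$ \emph{admissible} if $h^{-1}(\J(g))=\J(f)$.

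\begin{cor}\label{cor:identity}
Two admissible maps $h_1,h_2$ that agree on a non-empty relatively open subset of $J$ agree on $J$.
\end{cor}

\begin{proof}
Let $X$ be $J$ with the critical points of $h_1$ and $h_2$ removed. It is the complement of a finite set in a carpet, so it is connected and dense in $J$. The set $Y$ of points of $X$ near which $h_1=h_2$ on $J$ is non-empty and open in $X$. It suffices to show that $Y$ is closed in $X$.

Let $x\in X\cap\overline Y$. Then $h_1(x)=h_2(x)$. Using the local inverse of $h_1$ at $x$, we get a quasiconformal map $\phi=h_1^{-1}\circ h_2$ near $x$ that preserves $J$. Take $R$ from Proposition~\ref{prop:local}, and $r\le1$ so small that $\phi$ is defined on $B(x,(R+1)r)$. Choose $y\in Y\cap B(x,r)$. Then $\phi=\id$ on $J\cap B(y,r/2^n)$ for some $n$. Applying the proposition $n$ times gives $\phi=\id$ on $J\cap B(y,r)$, and so $x\in Y$.
\end{proof}

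\section{The functional equation}\label{sec:eq}

\begin{prop}\label{prop:eq}
If $\xi$ is admissible, then there are iterates $F$ of $f$ and $G$ of $g$, and $l\in\N$, such that $F$ has a fixed point in $\J(f)$ and
\begin{equation}\label{eq:func}
G^{n+k}\circ\xi=G^n\circ\xi\circ F^k\quad\text{on }\J(f),\qquad k\in\N,\ n\ge l.
\end{equation}
\end{prop}

\begin{proof}
Let $\xi$ be $K$-quasiregular. By (Q1), it maps each hole of $\J(f)$ properly onto a hole of $\J(g)$. By \eqref{eq:bottcher}, the boundary of a periodic Fatou component of $f$ contains infinitely many periodic points. Choose one, $p$, that is not critical for $\xi$. After replacing $f$ by an iterate, $p$ is a repelling fixed point.

The $g$-orbit of $q=\xi(p)$ stays on finitely many peripheral circles. By Lemma~\ref{lem:post}, there is $\rho>0$ such that all the disks $B(g^m(q),\rho)$ miss $\post(g)$. The branch of $g^{-m}$ that sends $g^m(q)$ to $q$ is therefore defined on this disk, and it omits $\infty\in\post(g)$. Put $\lambda_m=|(g^m)'(q)|$. By Koebe's one-quarter theorem,
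\begin{equation}\label{eq:koebe}
g^m\ \text{ maps }\ B\bigl(q,\rho/(4\lambda_m)\bigr)\ \text{ univalently into }\ B(g^m(q),\rho).
\end{equation}
The sequence $(\lambda_m)$ is unbounded, for otherwise $(g^m)$ would be normal at $q$. Also $\lambda_{m+1}\le L\lambda_m$, where $L=\max_{\J(g)}|g'|$.

Let $B$ be a disk centered at $p$, so small that $\xi\co B\to\C$ is quasisymmetric, the branch $f^{-1}$ fixing $p$ maps $B$ into itself, and the linearizing coordinate of $f$ at $p$ is bi-Lipschitz on $B$. Then $|f^{-k}(z)-p|$ is comparable to $|f'(p)|^{-k}|z-p|$ on $B$, uniformly in $k$. Fix $z_0\in B\setminus\{p\}$ and put $s_k=|\xi(f^{-k}(z_0))-q|$. Then $s_k\to0$, and by quasisymmetry there is $M>1$ with
\[
\xi(f^{-k}(B))\subseteq B(q,Ms_k)\qquad\text{for all } k.
\]
Let $m_k$ be the least $m\ge0$ with $4Ms_k\lambda_{m+1}>\rho$. Then $m_k\to\infty$, and for large $k$ we have $\rho/L<4Ms_k\lambda_{m_k}\le\rho$. By \eqref{eq:koebe}, the maps
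\[
h_k=g^{m_k}\circ\xi\circ f^{-k}\co B\to\C
\]
are $K$-quasiconformal and uniformly bounded. The one-quarter theorem, applied to $g^{m_k}$ on $B(q,s_k)$, gives
\[
|h_k(z_0)-h_k(p)|\ge\lambda_{m_k}s_k/4>\rho/(16LM).
\]
By (Q3), a subsequence of $(h_k)$ converges to a quasiconformal map on~$B$.

As $k,k'\to\infty$ in this subsequence, the $K^2$-quasiconformal maps $h_k^{-1}\circ h_{k'}$ are defined on a fixed disk about $p$, preserve $\J(f)$, and tend uniformly to the identity. By Proposition~\ref{prop:local}, we have $h_k=h_{k'}$ on $\J(f)$ near $p$ for some $k<k'$ with $1\le m_k<m_{k'}$. Put $F=f^{k'-k}$, $G=g^{m_{k'}-m_k}$ and $l=m_k$. Precomposing with $f^{k'}$ gives
\[
G\circ g^{l}\circ\xi=g^{l}\circ\xi\circ F
\]
on $\J(f)$ near $p$, and hence on all of $\J(f)$ by Corollary~\ref{cor:identity}. Postcomposing with iterates of $g$, we get $G^{n+1}\circ\xi=G^n\circ\xi\circ F$ on $\J(f)$ for all $n\ge l$. Now \eqref{eq:func} follows by induction.
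\end{proof}

\section{Proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:main}
\noindent Let $F$, $G$ and $l$ be as in Proposition~\ref{prop:eq}.

\subsection{Proof of Theorem~\ref{thm:main1}}
We first show that $\xi$ is a monomial on every peripheral circle, in the coordinates \eqref{eq:bottcher}; compare \cite[Lemma~7.1]{BLM} and \cite[Lemma~7.1]{MS}, which serve this purpose for periodic circles. An admissible map $h$ sends a Fatou component $U$ of $f$ properly onto a Fatou component $V$ of $g$, with some degree $d\ge1$. Hence
\[
\psi_V\circ h\circ\psi_U^{-1}(z)=z^de^{i\beta(z)}\qquad\text{for } |z|=1,
\]
where $\beta$ is a continuous real function on $\partial\D$, unique up to an additive constant. Let $\osc(h,U)=\max\beta-\min\beta$. This number depends only on $h|_{\partial U}$. Postcomposing a circle map with $z^a$ multiplies this oscillation by $a$, and precomposing does not change it. So \eqref{eq:bottcher} and \eqref{eq:func} give, with $V=\xi(U)$,
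\[
\deg\bigl(G^{l+k}|_V\bigr)\osc(\xi,U)=\osc(G^{l+k}\circ\xi,U)=\osc\bigl(G^l\circ\xi,F^k(U)\bigr).
\]
As $k\to\infty$, the degree on the left tends to infinity. The right side takes finitely many values, because $U$ is eventually periodic. Therefore $\osc(\xi,U)=0$, that is,
\[
\xi=\psi_V^{-1}\circ(b\,\psi_U^{\,d})\quad\text{on }\partial U,\qquad\text{where } |b|=1,\ d=\deg(\xi|_U),
\]
and $\psi_U^{\,d}$ is the pointwise power. Define $\hxi$ by this formula on each $U$, and let $\hxi=\xi$ on $J=\J(f)$. Both maps send $U$ onto $\xi(U)$, and the spherical diameters of the sets $\xi(U)$ tend to zero. So $\hxi$ is a uniform limit of continuous maps obtained by changing $\xi$ in finitely many holes. It is thus continuous. On $\hC\setminus J$ it is holomorphic and takes each value at most $\deg\xi$ times.

It remains to see that $\hxi$ is holomorphic near $J$. We use the standard truncation argument for gluing lemmas of Rickman's type~\cite{Ric}. Let $B$ be a small disk centered on $J$, so that $\xi$ and $\hxi$ are bounded near $\overline B$. Then
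\[
\int_{B\setminus J}|\hxi'|^2\le\deg\xi\cdot\area\hxi(B)<\infty.
\]
Let $u$ be the real or the imaginary part of $\hxi-\xi$. It is continuous, vanishes on $J$, and lies in $W^{1,2}(B\setminus J)$. For $t>0$, the function $u_t=(u-t)^+-(-u-t)^+$ vanishes near $J\cap B$. Hence $u_t\in W^{1,2}(B)$ and $\|\nabla u_t\|_{L^2(B)}\le\|\nabla u\|_{L^2(B\setminus J)}$. Since $u_t\to u$ uniformly as $t\to0$, we get $u\in W^{1,2}(B)$, and therefore $\hxi\in W^{1,2}(B)$. As $J$ has area zero, $\bar\partial\hxi=0$ almost everywhere. By Weyl's lemma, $\hxi$ is holomorphic in $B$.

So $\hxi$ is rational. Rational maps that agree on the infinite set $J$ are equal. This gives uniqueness, and it turns \eqref{eq:func} into \eqref{eq:main1}.
\qed

\subsection{Proof of Theorem~\ref{thm:main2}}
By \eqref{eq:main1}, the iterates $F$ and $G$ of $f$ have the same degree. So $F=G$, and $h=F^l\circ\hxi$ commutes with $F$. We show that $h$ and $F$ have a common iterate. This is a case of Ritt's theorem~\cite{Rit}, but here it follows quickly from Proposition~\ref{prop:local} and the linearization argument of Fatou and Julia.

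The fixed points of $F$ in $J$ form a non-empty finite set, which $h$ maps into itself. So an iterate $H$ of $h$ fixes one of them, say $p$. Let $\lambda=F'(p)$, so that $|\lambda|>1$, and let $\kappa\co\C\to\hC$ be the Poincar\'e function:
\[
\kappa(0)=p,\qquad\kappa'(0)=1,\qquad F(\kappa(w))=\kappa(\lambda w).
\]
The germ $\kappa^{-1}\circ H\circ\kappa$ at $0$ commutes with $w\mapsto\lambda w$. Comparing Taylor coefficients shows that it is linear. Thus $H(\kappa(w))=\kappa(\mu w)$ on $\C$ for some $\mu\ne0$, and $\kappa^{-1}(J)$ is invariant under multiplication by $\lambda^{\pm1}$ and $\mu^{\pm1}$.

The group $\C^*/\lambda^{\Z}$ is compact, so there are $s\in\N$ and $t\in\Z$ with $\nu=\mu^s\lambda^{-t}$ as close to $1$ as we wish. The conformal map $z\mapsto\kappa(\nu\kappa^{-1}(z))$ then preserves $J$ and is close to the identity on a fixed disk about $p$. Proposition~\ref{prop:local} forces $\nu=1$. If $t\le0$, we would get $F^{-t}\circ H^s=\id$, which is impossible since $\deg H>1$. Hence $H^s=F^t$ with $t\geq 1$.

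So $h^j$ is an iterate of $F$ for some $j\in\N$. Since $h$ commutes with $F$, induction gives $h^j=F^{jl}\circ\hxi^{\,j}$. With $a=jl$ and $Q=\hxi^{\,j}$, we obtain $F^a\circ Q=F^{a+b}$, where $b\ge1$ because $\deg Q>1$. By induction again,
\begin{equation}\label{eq:Q}
F^a\circ Q^n=F^{a+nb}\qquad\text{for all } n\in\N.
\end{equation}
Taking $n=a$ and postcomposing with $F^{ab-a}$ gives $F^{ab}\circ Q^a=F^{2ab}$. This is an equation of the form \eqref{eq:main2}.

If the iterates of $Q$ are normal on an open set, then by \eqref{eq:Q} so are those of $F^b$. Hence $J\subseteq\J(Q)$. The reverse inclusion follows from Montel's theorem, since $Q$ maps $\hC\setminus J$ into itself. Thus $\J(\hxi)=\J(Q)=J$.

Finally, every critical point of $Q$ is critical for $F^{a+b}$. By \eqref{eq:Q}, the set $\post(\hxi)=\post(Q)$ is therefore contained in the finite set $F^{-a}(\post(f))$.
\qed

\end{document}
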